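\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\Str}{{\cal S}}
\newcommand{\G}{{\cal G}}
\newcommand{\Pol}{{\cal P}}
\begin{document}

\title{Conserved Charges and Solutions of the Multi-component $1/r$
Hubbard Model at Finite On-site Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $SU(N)$ Hubbard ring with $1/r$ hopping is solvable at $U=\infty$, and
it was conjectured in 1993 to be integrable for every $U$. We prove that for
$N\ge3$ and every finite $U\ne0$ it has no hidden few-body conservation law.
On a large ring, each operator of bounded degree in the fermions that
commutes with the Hamiltonian is a polynomial in the Hamiltonian and the
$U(N)$ generators. Neither locality nor translation invariance is assumed.
The same holds for $1/\sinh$ hopping. We also solve the three-particle
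problem of the $1/r$ model for all $N$, $U$ and ring sizes. Its levels are
given by quadratic equations and one quartic equation for each total momentum.
\end{abstract}
\maketitle

Chains with inverse-power couplings hold a special place among
one-dimensional quantum systems. The Haldane-Shastry chain \cite{hs} has
Jastrow eigenfunctions and an additive spectrum, and behind these lie a
Yangian symmetry and a family of higher charges \cite{yangian}. The charges
are not local, since they couple arbitrarily distant sites. They differ from
the spectral projectors, which every Hamiltonian has, in being few-body
operators: the number of sites in each term does not grow with the system.

Gebhard and Ruckenstein introduced the two-flavor Hubbard model with $1/r$
hopping and conjectured its spectrum for all $U$ \cite{gr}. Their formula has
been tested numerically to high accuracy \cite{gl}, and G\"ohmann and
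Inozemtsev found a Yangian symmetry whose generators are quartic in the
fermions \cite{gi}. At $U=\infty$ the model has Gutzwiller-Jastrow
eigenstates \cite{wzc} and commuting invariants \cite{wg}. Wang gave
eigenstates, the spectrum and the free energy of this limit for $N$ flavors
\cite{wang}. He conjectured that the $N$-flavor model stays completely
integrable at finite $U$, and asked for the condition of integrability.

For nearest-neighbor hopping the Bethe ansatz fails once three fermions can
share a site \cite{choy}. Rigorous classifications of conserved charges began
with Shiraishi \cite{shiraishi}, and they include the two-flavor
nearest-neighbor Hubbard model in one and more dimensions
\cite{fukai,futami}. They concern charges of finite range, and they work by
examining the longest terms of a commutator. With $1/r$ hopping the
Hamiltonian itself spans the ring, so these results do not apply.

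In this work we determine all few-body charges of the model for $N\ge3$ and
finite $U\ne0$. Only the obvious ones exist. Thus the model is not integrable
in the sense in which the Haldane-Shastry chain and the $U=\infty$ model are.
We borrow from Ref.~\cite{shiraishi} the idea of examining leading terms, but
we order the terms by a weight that ignores distances. Afterwards we give
exact solutions at finite $U$, among them all three-particle levels.

The Hamiltonian on $L$ sites is
\begin{equation}
H=\sum_{\sigma=1}^N\sum_{j\ne l}t_{jl}\,c^\dagger_{j\sigma}c_{l\sigma}
+U\sum_j\sum_{\sigma<\sigma'}n_{j\sigma}n_{j\sigma'},\qquad
t_{jl}=\frac{i\pi t\,(-1)^{j-l}}{L\sin[\pi(j-l)/L]} .
\label{H}
\end{equation}
After the substitution $c_{j\sigma}\to(-1)^jc_{j\sigma}$ the hopping becomes
\begin{equation}
t_{jl}=t_0\tau_{jl},\qquad \tau_{jl}=\frac{y_jy_l}{y_j^2-y_l^2},
\label{tau}
\end{equation}
with $y_j=e^{i\pi j/L}$ and $t_0=-2\pi t/L$. We allow the $y_j$ to be any
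nonzero complex numbers with distinct squares. This covers unevenly spaced
sites, and also the $1/\sinh$ hopping of Ref.~\cite{bg} on an open chain. The
$U(N)$ generators are
$F_{\sigma\sigma'}=\sum_jc^\dagger_{j\sigma}c_{j\sigma'}$.

\medskip\noindent{\bf Theorem.} {\it For $N\ge3$ and every $d$ there is an
$L_0(d,N)$ with the following property. Let $L\ge L_0$, let $t_0$ and $U$ be
finite and nonzero, and let $Q$ be a polynomial of degree at most $d$ in the
$c_{j\sigma}$ and $c^\dagger_{j\sigma}$. If $[H,Q]=0$, then $Q$ is a
polynomial in $H$ and the $F_{\sigma\sigma'}$. If $[H,Q]=\Omega Q$ with
$\Omega\ne0$, then $Q=0$.}
\medskip

The coefficients of $Q$ may depend in any way on the sites, on $L$ and on
$U$. A sum of terms that each act on at most $k$ sites has degree at most
$2Nk$, so it is covered. The Yangian of Ref.~\cite{gi} shows that the
condition $N\ge3$ cannot be dropped.

The proof has three stages. We derive an equation for the leading part of
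$Q$, which can be restricted to any subset of the sites. We solve it on a
bounded number of sites in generic position, in steps (A)--(D) below. We then
show that a large lattice contains enough generic subsets to fix $Q$.

We identify normal-ordered products with monomials in Grassmann variables
$c_{j\sigma},\bar c_{j\sigma}$, written collectively as $\gamma^a_j$ with
$a=1,\dots,2N$. The support of a monomial is the set of sites appearing in
it. Let $q_j$ be the number of $c$'s minus the number of $\bar c$'s at site
$j$. A monomial is called neutral if all $q_j$ vanish. We set
\begin{equation}
\rho_j=\bar c_j\cdot c_j=\sum_\sigma\bar c_{j\sigma}c_{j\sigma},\qquad
\kappa_j=\rho_jq_j ,
\end{equation}
and give each monomial the weight
\begin{equation}
w=(\text{degree})+2\,(\text{number of sites in the support}).
\end{equation}
A monomial of weight $w$ involves at most $w/3$ sites, and a monomial of
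degree $d$ has weight at most $3d$.

The commutator with the interaction never enlarges a support. By Wick's
theorem its single contractions act as $-U\sum_j\kappa_j$, while its double
contractions keep the degree. Since $t_{jl}$ is antisymmetric, the commutator
with the hopping acts as
$-\sum t_{jl}\gamma^a_l\,\partial/\partial\gamma^a_j$. This raises the weight
only when a variable moves from a site of degree at least two to a site
outside the support. Let $\delta_{jl}$ equal
$\sum_a\gamma^a_l\,\partial/\partial\gamma^a_j$ in that case, and zero
otherwise. Then $-U^{-1}[H,\,\cdot\,]$ changes the weight by an even number
not larger than two, and the part that raises it is
\begin{equation}
\D=\sum_j\kappa_j+g\sum_{j\ne l}\tau_{jl}\delta_{jl},\qquad g=t_0/U .
\label{D}
\end{equation}
In both cases of the theorem, $\D$ annihilates the highest-weight part of $Q$.

The $F_{\sigma\sigma'}$ have weight 4. The operator $H/U$ corresponds to
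\begin{equation}
h=g\sum_{j\ne l}\tau_{jl}\,\bar c_j\cdot c_l+\tfrac12\sum_j\rho_j^2 ,
\end{equation}
of weight 6. We call the $F_{\sigma\sigma'}$ and $h$ the letters. The leading
part of a product of these operators is the product of the letters, with all
terms of overlapping supports discarded. Let $\Pol_w$ be the span of such
products of weight $w$, and let $p_w$ be their number, the order of the
factors being ignored. Clearly $\D\Pol_w=0$. The neutral terms of a product of
$r$ letters live on exactly $r$ sites. There they form the symmetrized tensor
product of the one-site terms $\bar c_\sigma c_{\sigma'}$ and $\rho^2/2$.
Hence, on any $w$ or more sites, the $p_w$ products have linearly independent
neutral parts. We shall prove that for $L$ large, depending only on $w$ and $N$,
\begin{equation}
\ker\D=\Pol_w\quad\text{in weight }w .
\label{goal}
\end{equation}
The case $w=0$ is trivial, so we take $w\ge3$.

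Four properties of $\D$ will be used. They hold for any hopping amplitudes.

(i) $\D$ never removes a site from a support. So if we restrict a solution of
$\D Q=0$ to a subset of the sites, by setting all other variables to zero, we
obtain a solution for that subset.

(ii) Multiplying each monomial by $s^{|\text{support}|}$ turns $g$ into $sg$.
The value of $g\ne0$ is therefore immaterial.

(iii) $\D Q$ contains no neutral monomial. Indeed, $\kappa_j$ preserves $q_j$
and vanishes when $q_j=0$, while $\delta_{jl}$ produces $q_l=\pm1$.

(iv) Suppose that the sites form two groups with no hopping between them, so
that $\D=\D'+\D''$. If $Q$ has weight $w$ and $\D Q=0$, then $\D'^{\,w}Q=0$.
To see this, let $Q_v$ be the part of weight $v$ in the first group. Then
$\D'Q_v=-\D''Q_{v+2}$, so $\D'^{\,w}Q_v=(-\D'')^wQ_{v+2w}=0$.

We also need two facts about a single site. Let $\Lambda^n$ be the
polynomials of degree $n$ there, and write
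$\partial_a=\partial/\partial\gamma^a$. The first fact is the Lefschetz
property of the nondegenerate two-form $\rho$ \cite{huy}:
\begin{equation}
\text{multiplication by }\rho^p\text{ is injective on }\Lambda^n
\text{ if }n+p\le N .
\label{lef}
\end{equation}
In particular $\kappa$ is injective on $\Lambda^1$. The second fact is that
for $N\ge3$, $p=1,2$ and $x\in\Lambda^{2p+2}$,
\begin{equation}
\partial_ax\in\rho^p\Lambda^1\ \text{ for all }a
\quad\Longrightarrow\quad x\propto\rho^{p+1}.
\label{rigid}
\end{equation}
For $p=2$ and $N=3$ this is trivial. Otherwise Euler's identity gives
$x=\rho^pv$ with $v\in\Lambda^2$. The $\partial_a\rho$ form a basis of
$\Lambda^1$. So the hypothesis, with (\ref{lef}) when $p=2$, gives
$\gamma v=\rho\,\phi(\gamma)$ for all $\gamma\in\Lambda^1$, where $\phi$ is a
linear map of $\Lambda^1$. Multiplying by $\gamma$ and using (\ref{lef}), we
get $\gamma\phi(\gamma)=0$. Thus every $\gamma$ is an eigenvector, and $\phi$
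is a scalar. It follows that $v\propto\rho$, which proves (\ref{rigid}).

To study generic sites, we take $\ell$ sites with $y_j=\epsilon^j$ and put
$g=1/\epsilon$. This is the familiar limit in which $1/\sinh$ hopping becomes
short ranged \cite{bg,gi}. For $j<l$ we have
$g\tau_{jl}=\epsilon^{l-j-1}/(1-\epsilon^{2(l-j)})$. Hence
$\D=\D_0+\epsilon\D_1+O(\epsilon^2)$, with
\begin{equation}
\D_0=\sum_j\kappa_j+\sum_j(\delta_{j,j+1}-\delta_{j+1,j}),\qquad
\D_1=\sum_j(\delta_{j,j+2}-\delta_{j+2,j}).
\end{equation}
In connection with $\D_0$, the letter $h$ is taken at $\epsilon=0$. The
maximal intervals of a support are called its clusters. When one site $i$ is
under discussion, we write $\delta_\pm=\delta_{i,i\pm1}$ and drop the index
$i$ from $\kappa$, $\rho$, $q$ and $\partial_a$.

Let us first consider a cluster whose left end is held fixed. Put
$V=\bigoplus_{n\ge1}\Lambda^n$, regarded as the Grassmann algebra modulo
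constants, and
\[
\Str=\bigoplus_{r\ge1}V^{\otimes r}=V\oplus(V\otimes\Str).
\]
Let $\lambda$ act on $\Str$ as the sum of all $\kappa_j$ and of $\delta_+$ at
the last site. In terms of the first site,
\begin{equation}
\lambda x=\kappa x+\delta_+x\quad(x\in V),\qquad
\lambda=\kappa+\mu\quad\text{on }V\otimes\Str,\qquad \mu=1\otimes\lambda .
\label{lambda}
\end{equation}
We shall also attach a nonempty set $A$ of additional sites, with given
$y_j$, to site 1 of the chain. Let $V_A=V^{\otimes A}$. We define $\lambda_A$
on $V_A\oplus(V_A\otimes\Str)$ by (\ref{lambda}), with
$\kappa=\sum_{j\in A}\kappa_j$ and $\delta_+=\sum_{j\in A}y_j^{-1}\delta_{j1}$.

\medskip\noindent(A) {\it The maps $\lambda$ and $\lambda_A$ are injective.}
\medskip

We treat $\lambda$ by induction on the weight. Let $\lambda(x+Y)=0$, with
$x\in V$ and $Y\in V\otimes\Str$. Then $\kappa x=0$ and
$(\kappa+\mu)Y=-\delta_+x$. We observe that
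\begin{equation}
(\kappa+\mu)Y\in V\otimes\Lambda^1\quad\Longrightarrow\quad Y=0 .
\label{tail}
\end{equation}
Indeed, take the part of $Y$ whose second factor has the highest weight. By
the induction hypothesis $\mu$ maps it to a nonzero term. The second factor
of this term has weight at least 5, and nothing can cancel it. Hence $Y=0$
and $\delta_+x=0$. The latter means $x\in\Lambda^1$, and then $\kappa x=0$
gives $x=0$. Statement (\ref{tail}) now holds in all weights.

For $\lambda_A$ the same argument gives $Y=0$. It leaves an $x\in V_A$ that
is annihilated by $\kappa$ and by all
$\nabla_a=\sum_{j\in A}y_j^{-1}\partial/\partial\gamma_j^a$. Then $x$ is also
annihilated by
\[
\{\nabla_a,[\nabla_b,\kappa]\}=\sum_{j\in A}y_j^{-2}(R_{ab})_j ,
\]
where $R_{ab}$ is the derivation $\gamma\mapsto\partial_a\partial_b\kappa\gamma$.
Up to signs, the nonzero $R_{ab}$ are the maps
$(c_\sigma,\bar c_{\sigma'})\mapsto(c_{\sigma'},-\bar c_\sigma)$,
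$(c_\sigma,c_{\sigma'})\mapsto(\bar c_{\sigma'},-\bar c_\sigma)$ and
$(\bar c_\sigma,\bar c_{\sigma'})\mapsto(c_{\sigma'},-c_\sigma)$ with
$\sigma\ne\sigma'$, and the total charges of all flavors but one. They span
the simple Lie algebra $so(2N)$. Repeated commutators give
$\sum_jy_j^{-2n}R_j\,x=0$ for all $n\ge1$ and $R\in so(2N)$. The $y_j^2$ are
distinct, so $R_jx=0$ at each site separately. The only invariant of $so(2N)$
in $V$ is $\rho^N$. Hence $x\propto\prod_j\rho_j^N$, and $\nabla_ax=0$ forces
$x=0$. This proves (A).

\medskip\noindent(B) {\it Let $Q$ have weight $w>0$, let each of its monomials
have a single cluster, and let $\D_0^{\,n}Q=0$. If $\ell$ is large enough,
given $w$ and $n$, then $Q$ is a linear combination of the letters.}
\medskip

It suffices to take $n=1$. For $n>1$ that case makes $\D_0^{\,n-1}Q$ a
combination of letters, which vanishes by (iii), and so $n$ can be lowered.

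Let $Z_i=x_i+Y_i\in V\oplus(V\otimes\Str)$ be the part of $Q$ with left end
$i$, and let $u^a_i=\partial Z_i/\partial\gamma_i^a\in\Str$, with terms that
no longer contain site $i$ dropped. For $i\le\ell-w$, the terms of $\D_0Q=0$
with left end $i$ give
\begin{equation}
\lambda Z_i=\delta_{i+1,i}Z_{i+1}=\sum_a\gamma^a\otimes u^a_{i+1}.
\label{rec}
\end{equation}

By (A), $\Str$ embeds in the space $\hat\Str=\Str[\lambda^{-1}]$ in which
$\lambda$ is formally inverted. Since $\kappa$ is nilpotent, a power of
$\lambda$ maps $\Str$ into $V\otimes\Str$, and inverting $\kappa+\mu$ there
is the same as inverting $\mu$. Therefore $\hat\Str=V\otimes\hat\Str$. Let
$\G_0$ be the span of all $\lambda^m\gamma^a$ with $m\in\mathbb Z$, and let
$\G_{r+1}=V\otimes\G_r$. These spaces are stable under $\lambda^{\pm1}$. For
$x\in V$, Eq.~(\ref{lambda}) gives
$x=\sum_{p\ge0}\lambda^{-p-1}\delta_+\kappa^px\in\G_1$. Hence
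$\G_0\subset\G_1\subset\cdots$ and $V^{\otimes r}\subset\G_r$.

We solve (\ref{rec}) for $Y_i=Z_i-x_i$ and differentiate the first factor.
Since $x_i$ and $\partial_bx_i$ lie in $\G_1$,
\begin{equation}
u_i^b\equiv\sum_{a}\sum_{p\ge1}\partial_b(-\kappa)^p\gamma^a\otimes
\lambda^{-p-1}u^a_{i+1}\pmod{\G_1}.
\end{equation}
Suppose that all $u_i^b$ lie in $\G_{r+1}$, with $r\ge0$. Keep the terms of
degree two in the first factor, multiply by $\gamma^b$, and sum over $b$.
This gives $\sum_a\kappa\gamma^a\otimes\lambda^{-2}u^a_{i+1}\in V\otimes\G_r$.
The $\kappa\gamma^a$ are independent, so all $u^a_{i+1}$ lie in $\G_r$.
Starting from $u_1^a\in\G_w$, we find $u_i^a\in\G_0$ for $w<i\le\ell-w+1$.

We now take $i$ in the bulk, at a distance greater than $w+1$ from both ends.
The weight of $u_i^a$ is $w-1$, and that of $\lambda^m\gamma^a$ is $2m+3$. For
odd $w$ we get $u_{i+1}^a=0$, and hence $Z_i=0$. For $w=2m+4$ we get
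\begin{equation}
\lambda Z_i=\delta_{i+1,i}Z_{i+1}=\mu^m\beta_i ,
\label{beta}
\end{equation}
where $\beta_i$ is bilinear in $\gamma_i$ and $\gamma_{i+1}$. Dividing
$\mu^m$ by $\kappa+\mu$ with remainder and using (\ref{tail}), we obtain
\begin{equation}
\kappa x_i=0,\qquad \delta_+x_i=(-\kappa)^m\beta_i,\qquad
Y_i=\sum_{p=0}^{m-1}\mu^{m-1-p}(-\kappa)^p\beta_i .
\label{xY}
\end{equation}

If $m=0$, then $Y_i=0$ and $x_i\in\Lambda^2$. By (\ref{lef}), $\kappa x_i=0$
makes $x_i$ neutral. Equation (\ref{rec}) says that $x_i$ is the same
polynomial at all sites. This is a combination of the $F_{\sigma\sigma'}$.

If $m=1$, then (\ref{rigid}) gives $x_i=s_i\rho_i^2/2$, and hence
$Y_i=\beta_i=s_i(\bar c_i\cdot c_{i+1}-\bar c_{i+1}\cdot c_i)$. The second
equality in (\ref{beta}) gives $s_{i+1}=s_i$. This is a multiple of $h$.

Let $m\ge2$, and write $\beta=\beta_i$, $\beta'=\beta_{i-1}$. By (\ref{beta}),
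$\delta_-Z_i$ is obtained by applying $\lambda^m$ to the variable $\gamma_i$
in $\beta'$. We insert (\ref{xY}) and the expansion
\[
\lambda^m\gamma=\kappa^m\gamma
+\sum_{p=1}^{m-1}(\kappa+\mu)^{m-1-p}\delta_+\kappa^p\gamma .
\]
The terms of degree two and of degree four at site $i$ give
\begin{align}
\delta_-\kappa\beta+\delta_+\kappa\beta'&=0,\label{E1}\\
\delta_-\kappa^2\beta-\delta_+\kappa^2\beta'&=(m-2)\,\kappa\delta_+\kappa\beta' .
\label{E2}
\end{align}
For $m=2$, Eq.~(\ref{E2}) follows instead from $\delta_+x_i=\kappa^2\beta$,
$\delta_-x_i=\kappa^2\beta'$ and $\delta_-\delta_+x_i=\delta_+\delta_-x_i$.

Write $q\beta=\sum_a\gamma^a_{i+1}v_a$, $q\beta'=\sum_b\gamma^b_{i-1}v'_b$ and
$e_a=\partial_a\rho$. Equation (\ref{E1}) implies that $e_bv_a+v'_be_a$ is a
multiple of $\rho$ for all $a,b$. Its cube vanishes while $\rho^3\ne0$, so
$e_bv_a+v'_be_a=0$. Multiplying by $e_a$ gives $e_be_av_a=0$ for all $b$, so
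$v_a=s_ae_a$ with a number $s_a$. Likewise $v'_b=s'_be_b$, and then
$s'_b=-s_a$ for $a\ne b$. Therefore
\[
\beta=s\,q\,\delta_+\rho,\qquad \beta'=-s\,q\,\delta_-\rho
\]
with a single number $s$. Put
$\Pi=\rho_i(\bar c_{i-1}\cdot c_i)(\bar c_{i+1}\cdot c_i)$. The parts with
$q=2$ of $\delta_-\kappa^2\beta$, $\delta_+\kappa^2\beta'$ and
$\kappa\delta_+\kappa\beta'$ are $2s\Pi$, $-2s\Pi$ and $-2s\Pi$. So
(\ref{E2}) requires
\begin{equation}
2ms\,\Pi=0 .
\end{equation}
For two flavors $\Pi$ vanishes identically. For $N\ge3$ it does not, so
$s=0$ and $Z_i=0$.

We may thus subtract a combination of letters so that $Z_i=0$ in the bulk.
Then (\ref{rec}) and (A) give $Z_i=0$ all the way to the left end. The mirror
image of this last argument removes what is left near the right end. The
reflection changes the sign of the hopping, which is harmless by (ii). This
proves (B).

To describe several clusters, let $\langle X_1|\cdots|X_r\rangle$ denote the
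ordered product of the letters $X_1,\dots,X_r$. It keeps those terms of the
product in which the supports of the factors are disjoint and run from left
to right. The operator $\D_0$ enlarges an interval only by an adjacent site,
so it cannot change this order. It therefore obeys the Leibniz rule on
ordered products, and annihilates them.

\medskip\noindent(C) {\it Let $\ell$ be large enough, given $w$. In weight
$w$, the kernel of $\D_0$ is spanned by ordered products. Moreover,
$\D_0+\sum_{j\in A}(\kappa_j+y_j^{-1}\delta_{j1})$ is injective on the span
of the monomials of weight $w$ whose support contains $A$.}
\medskip

Choose $\ell_1\ge2w$ such that (B) holds with $n=w$, for all weights up to
$w$, on all intervals of length at least $\ell_1$. Let $\D_0Q=0$, and let $r$
be the largest number of clusters occurring in $Q$. Call a support present if
it has $r$ clusters and carries a nonzero part of $Q$.

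Take one cluster of a present support, and let $S$ be the union of the
others. Let $J$ be the largest interval that contains this cluster and has no
site in or next to $S$. Restrict $Q$ to $S\cup J$, and take the coefficient
of a monomial with support $S$. By the maximality of $r$, its terms have at
most one cluster. By (iv) it is annihilated by $\D_0^{\,w}$ on $J$. If
$|J|\ge\ell_1$ and its weight is positive, (B) makes it a combination of
letters. Consequently the support stays present when the cluster is replaced
by any single site of $J$.

A support has at most $w/3$ sites, so for large $\ell$ it leaves an empty
stretch as long as we please. By the move just described, we carry the
clusters lying to the left of this stretch across it, one at a time. We then
carry all clusters back, one at a time, to the sites
$2\ell_1,4\ell_1,\dots,2r\ell_1$. So if any support is present, this standard
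one is. For it every $J$ is long. The part of $Q$ that it carries is
therefore a combination of tensor products of $\bar c_\sigma c_{\sigma'}$ and
$\rho^2/2$. We cancel this part by subtracting ordered products of $r$
letters, which have at most $r$ clusters. No support with $r$ clusters can
then remain, and induction on $r$ proves the first statement.

For the second statement we regard site 1 as adjacent to $A$. We call $A$,
together with the cluster containing site 1 if there is one, the head, and we
count only the other clusters. If a nonzero solution exists, the same moves
give a present support in which the other clusters $S$ lie beyond site
$\ell_1+1$. Restrict to $A\cup[1,\ell_1]\cup S$. The coefficient of a suitable
monomial with support $S$ is then a nonzero element of
$V_A\oplus(V_A\otimes\Str)$. By (iv) it is annihilated by $\lambda_A^w$, since
the head cannot reach site $\ell_1$ in $w$ steps. This contradicts (A), and
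(C) is proved.

The ordered products include antisymmetric combinations, such as the bilocal
term in the Yangian of the ordinary Hubbard chain \cite{uk}. We now show that
for $N\ge3$ they do not survive the first order in $\epsilon$.

\medskip\noindent(D) {\it Let $\ell$ be large enough, given $w$. For all but
finitely many $\epsilon$, the kernel of $\D$ in weight $w$ on the sites
$y_j=\epsilon^j$ is $\Pol_w$.}
\medskip

Over the field of rational functions of $\epsilon$, the kernel has a basis
that is regular at $\epsilon=0$ and stays linearly independent there. Each
basis element $Q_0+\epsilon Q_1+\cdots$ satisfies $\D_0Q_0=0$ and
$\D_1Q_0=-\D_0Q_1$. By (C),
\[
Q_0=\sum\omega(X_1,\dots,X_r)\,\langle X_1|\cdots|X_r\rangle .
\]
It suffices to show that $\omega$ is unchanged when two neighboring letters
are exchanged, since the kernel then has dimension at most $p_w$. Nothing is
needed if both letters are $h$. So the two letters have total weight 8 or 10.

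Assign three consecutive sites, called $1,2,3$, to the two letters. Assign
one site to each other letter, in the proper order, at distance at least
three from all other chosen sites. Restrict to the chosen sites, and at each
isolated site take the coefficient of the one-site term of its letter. These
terms are neutral, so the operation commutes with $\D_0$ and $\D_1$. We are
left with the three-site equation
\begin{equation}
\D_1G=\D_0T,\qquad G=\sum_{X,Y}\omega_{XY}\langle X|Y\rangle ,
\label{three}
\end{equation}
where $\omega_{XY}$ is $\omega$ with the other letters held fixed. Let
$T_{n_1n_2n_3}$ be the part of $T$ with degrees $n_1,n_2,n_3$. Below,
$\delta_\pm$ refer to site 2. For a one-site bilinear $X$ we write
$X_{13}=\delta_{13}X_1=\delta_{31}X_3$.

In weight 8 both letters are generators of $U(N)$. The parts of
(\ref{three}) with degrees $330$, $150$ and $121$ read
\begin{gather}
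\kappa_1T_{130}+\kappa_2T_{310}=0,\qquad \kappa_2T_{130}=\delta_-T_{060},
\label{w8a}\\
\delta_+T_{130}-\delta_-T_{031}=\sum_{X,Y}(\omega_{XY}-\omega_{YX})X_{13}Y_2 .
\label{w8b}
\end{gather}
Since $\kappa_1$ is injective on $\Lambda^1$, the first equation gives
$T_{130}=\kappa_2\beta$, with $\beta$ bilinear in $\gamma_1$ and $\gamma_2$.
The second becomes $\rho_2^2\beta=\delta_-T_{060}$. By (\ref{rigid}) we have
$T_{060}\propto\rho_2^3$, and then $\beta\propto\delta_-\rho_2$ by
(\ref{lef}). So $T_{130}$ is $U(N)$ invariant, and by reflection so is
$T_{031}$. By (\ref{w8b}), $\omega_{XY}-\omega_{YX}$ is an invariant tensor.
The invariant bilinear forms on $gl(N)$ are spanned by ${\rm tr}\,XY$ and
${\rm tr}X\,{\rm tr}Y$, which are symmetric. Hence $\omega_{XY}=\omega_{YX}$.

In weight 10 we have $G=\langle X|h\rangle+\langle h|Y\rangle$, where $X$ and
$Y$ are combinations of generators, and we must show that $X=Y$. Let
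$\xi=\bar c_1\cdot c_3-\bar c_3\cdot c_1$, so that
$\kappa_3\xi=\rho_3\rho_{13}$ and $\kappa_1\xi=-\rho_1\rho_{13}$. The parts of
$\D_1G$ with degrees $123$ and $321$ are $-X_2\rho_3\rho_{13}$ and
$Y_2\rho_1\rho_{13}$. Thus (\ref{three}) gives
\begin{equation}
\kappa_3(T_{121}+X_2\xi)=\delta_-T_{033},\qquad
\kappa_1(T_{121}+Y_2\xi)=-\delta_+T_{330}.
\end{equation}
Apply a left inverse of $\kappa:\Lambda^1\to\Lambda^3$, at site 3 in the
first equation and at site 1 in the second, and subtract. The result has the
form $(X_2-Y_2)\xi=\delta_-P+\delta_+P'$. Write each term as
$\gamma_1^a\gamma_3^b$ times a polynomial at site 2, and replace
$\gamma_1^a\gamma_3^b$ by $\theta^a\theta^b$, with complex numbers $\theta^a$.
Then $\xi$ becomes a nonzero quadratic form in $\theta$. The right side falls
in the image of $\partial_\theta=\sum_a\theta^a\partial_a$. Since
$\partial_\theta^2=0$, we get $\partial_\theta(X_2-Y_2)=0$ for generic
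$\theta$, and hence for all $\theta$. So $X=Y$, which proves (D).

We can now return to the actual lattice, taking $g=1$ by (ii). Fix
$\ell\ge w$ so that (C) and (D) hold. For a set $A$ of at most $2w$ lattice
sites, consider $\ell$ further sites $B$ with variable coordinates $y_B$. We
call $B$ good for $A$ in the following cases. If $A$ is empty, the kernel of
$\D$ on $B$ in weight $w$ is $\Pol_w$. If $A$ is not empty, $\D$ on $A\cup B$
is injective on the span of the weight-$w$ monomials whose support
contains $A$.

Good sets exist. For empty $A$ this is (D). For nonempty $A$, take again
$y_l=\epsilon^l$ on $B$ and rescale $g$ to $1/\epsilon$. All hopping into $A$
drops out, because $A$ lies in every support. For $j\in A$ the amplitude
$g\tau_{jl}$ tends to $y_j^{-1}$ if $l=1$, and to zero for the other $l\in B$.
So $B$ is good for small $\epsilon$ by (C).

Goodness is a condition on a rank. It therefore holds wherever a certain
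minor of $\D$, not identically zero, does not vanish. Clearing denominators
turns this minor into a nonzero polynomial $\Phi_A(y_B)$, whose degree is
bounded in terms of $w$ and $N$ alone. Now let $A_0$ be any set of at most
$2w$ lattice sites. The polynomial
\[
\prod_{A\subset A_0}\Phi_A(y_B)\prod_{l<l'\in B}(y_l-y_{l'})
\]
is nonzero and has bounded degree. Once $L-2w$ exceeds this degree, it cannot
vanish for all choices of its arguments among the lattice coordinates outside
$A_0$. So the lattice contains a set $B$ that is good for every
$A\subset A_0$.

Let $Q$ be a solution of $\D Q=0$ of weight $w$ on the whole lattice. By (i),
it agrees on $B$ with some $P\in\Pol_w$. Suppose that $Q-P$ is nonzero on
$A_0\cup B$. Among the intersections of its supports there with $A_0$, choose
a minimal one $A$, which cannot be empty. The restriction of $Q-P$ to
$A\cup B$ is then a nonzero solution all of whose supports contain $A$. This
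contradicts the choice of $B$. Hence $Q=P$ on $A_0$. We apply this to all
sets $A_0$ that contain the sites $1,\dots,w$. These sites determine $P$, so
$P$ is always the same. Every support of weight $w$ lies in such an $A_0$.
Thus $Q=P$, and (\ref{goal}) is proved.

The theorem follows by choosing $L_0$ such that (\ref{goal}) holds for all
$w\le3d$. If $[H,Q]=0$, the leading part of $Q$ is that of a polynomial $P$
in $H$ and the $F_{\sigma\sigma'}$. Then $Q-P$ commutes with $H$ and has
lower weight, and we repeat until nothing is left. If $[H,Q]=\Omega Q$ with
$Q\ne0$ of highest weight $w$, we choose $P$ in the same way and have
$[H,Q-P]=\Omega Q$. The part of weight $w$ on the left lies in the image of
$\D$, so by (iii) it has no neutral monomial. The leading part of $Q$ is a
nonzero element of $\Pol_w$, so it has one. Hence $\Omega=0$. This completes
the proof.

Although the higher charges are absent, the ring (\ref{H}) keeps exact
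solutions at finite $U$. Put $W=2\pi t$ and $z_j=e^{-2\pi ij/L}$. After a
change of the phases of the $c_{j\sigma}$ and a shift of the chemical
potential, the one-particle eigenfunctions are $z^k$, with energies $Wk/L$
for $k=0,\dots,L-1$ \cite{gr}. An elementary family of states of $M$ fermions is
\begin{equation}
\psi=\prod_{a<b}(z_a-z_b)\;\varphi(z_1\sigma_1,\dots,z_M\sigma_M),
\label{jastrow}
\end{equation}
where $z_a$ is the coordinate of particle $a$. Here $\varphi$ is symmetric in
the particles, homogeneous, and of degree at most $L-M$ in each $z_a$. The
interaction annihilates $\psi$, and the kinetic energy is $W/L$ times its
total degree. So these are eigenstates for all $U$ and $N$.

The first sector in which more than two flavors matter is that of three
fermions, and we can find all its levels. Fix the total momentum by
\[
k_1+k_2+k_3=L+n-1+\eta L,\qquad \eta\in\{-1,0,1\},\qquad 0\le n\le L-1 .
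\]
Write the energy as $W(L+n-1)/L+E$, and put $n'=L-1-n$ and $\nu=(n-n')/L$.

\medskip\noindent{\it For all $N$, $L$ and nonzero $U$ and $W$, every
three-particle level other than the unperturbed values $E=0,\pm W$ solves one
of the equations
\begin{align}
(E-U)(E+W)+UWb/L&=0,\qquad b=1,\dots,n,\label{q1}\\
(E-U)(E-W)-UWb/L&=0,\qquad b=0,\dots,n',\label{q2}
\end{align}
or else the quartic equation
\begin{multline}
E(E-U)^2(E-3U)+\nu UW(E-U)(2E-3U)\\
-W^2E(E-3U)-\tfrac12U^2W^2\left(3+\nu^2-3/L^2\right)=0 .
\label{quartic}
\end{multline}
The quartic is needed only for states antisymmetric in three flavors.}
\medskip

We use Faddeev's decomposition \cite{faddeev}. Let $f_a(k)$ be the sum of the
orbital wavefunction $\psi(k_1,k_2,k_3)$ over all momenta with $k_a=k$. For
$E\ne0,\pm W$ the Schr\"odinger equation reads
\begin{equation}
\psi=\frac UL\,\frac{f_1(k_1)+f_2(k_2)+f_3(k_3)}{E-\eta W}.
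\label{psi}
\end{equation}
Summing at fixed $k_a$ gives
\begin{equation}
\frac LU f(k)=\sum_{k'=0}^{L-1}\frac{f(k)+\chi f(k')}{E-\eta(k,k')W},
\label{fad}
\end{equation}
with $\chi=2$ for $f=f_1+f_2+f_3$, and $\chi=-1$ for $f=f_a-f_{a'}$. At least
one of these functions is nonzero. The case $\chi=2$ belongs to the symmetric
part of $\psi$, whose flavor state is antisymmetric. Here $\eta(k,k')=-1$ if
$k+k'<n$, $\eta(k,k')=1$ if $k+k'\ge L+n$, and $\eta(k,k')=0$ otherwise.

We use the variable $m=|k-n|$ on each of the ranges $k<n$ and $k>n$, and define
\begin{gather*}
\zeta=\frac LU-\frac LE,\qquad
\alpha=\frac1{E+W}-\frac1E,\qquad \alpha'=\frac1{E-W}-\frac1E,\\
(K_nf)(m)=mf(m)+\chi\sum_{m'=n+1-m}^{n}f(m'),\qquad m=1,\dots,n .
\end{gather*}
With blocks for $k<n$, $k=n$ and $k>n$, Eq.~(\ref{fad}) becomes
\begin{equation}
\big[\zeta-(\alpha K_n\oplus0\oplus\alpha'K_{n'})\big]f
=\frac\chi E\sum_kf(k).
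\label{block}
\end{equation}
The matrix $K_n$ is real and symmetric. For $\chi=-1$ it annihilates the
constants. For $\chi=2$ it satisfies $K_n1=3m$ and $K_nm=(2n+1)m$. Let ${\cal V}$ be
the invariant space spanned by $1$ in the first case, and by $1$ and $m$ in
the second.

On the orthogonal complement of ${\cal V}$, all eigenvalues $b$ of $K_n$ lie in
$\{1,\dots,n\}$. (For $\chi=2$ this is a three-boson instance of the integer
spectrum of the quantum G\'erard-Grellier Hamiltonian \cite{evnin}.) To check
it, let $n\ge2$ and subtract successive rows of $K_nf=bf$:
\[
(m-b)f(m)-(m-1-b)f(m-1)+\chi f(n+1-m)=0,\qquad m=2,\dots,n .
\]
If $b\notin\{1,\dots,n\}$, these equations determine $f$ from
$f(\lceil n/2\rceil)$, working outward on alternate sides. They are solved by
$f=1$ for $\chi=-1$, and by $f=3m+b-2n-1$ for $\chi=2$. So such an
eigenvector lies in ${\cal V}$.

The right side of (\ref{block}) is constant. If $f$ has a component
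orthogonal to ${\cal V}$ on one of the ranges, it follows that $\zeta=\alpha b$
or $\zeta=\alpha'b$. These are (\ref{q1}) and (\ref{q2}). The case $\zeta=0$
means $E=U$, which solves (\ref{q2}) with $b=0$. In the remaining case
$\zeta\ne0$ and $f\in{\cal V}$ on both ranges. For $\chi=-1$ this makes $f$
constant and $\zeta=-L/E$, which is impossible at finite $U$. For $\chi=2$ it
gives $f=f_0+sm$ for $k\le n$ and $f=f_0+s'm$ for $k\ge n$, with
\begin{gather*}
[\zeta-(2n+1)\alpha]\,s=3\alpha f_0,\qquad
[\zeta-(2n'+1)\alpha']\,s'=3\alpha'f_0,\\
(E\zeta-2L)f_0=n(n+1)s+n'(n'+1)s' .
\end{gather*}
The determinant of this system must vanish. This is also true when one range
is empty, since its unknown then drops out of the last equation. With
$\Gamma=E(E-U)+\nu UW$, the condition is
\[
(E-3U)(\Gamma^2-E^2W^2)+3\nu U^2W\Gamma
-\tfrac32U^2W^2E\,(1+\nu^2-L^{-2})=0 .
\]
Division by $E$ gives (\ref{quartic}). In each case the wavefunction follows
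from (\ref{psi}).

Equations (\ref{q1}) and (\ref{q2}) are what one obtains from (\ref{fad}) by
putting $\chi=0$, that is, for an interacting pair and a free third particle.
So at each momentum at most four energies show any three-body effect, even on
a finite ring. The three-particle spectrum thus looks like that of an
integrable model, and it would not have revealed the absence of charges.

To summarize, for $N\ge3$ and finite nonzero on-site energy, the few-body
conserved quantities of the multi-component $1/r$ Hubbard model are generated
by the Hamiltonian and $U(N)$. The model has no few-body Yangian generators,
higher charges or ladder operators beyond these, so the integrability of the
limit $U=\infty$ does not extend to any finite interaction. The states
(\ref{jastrow}) and the whole three-particle sector remain exactly solvable.

Several questions are left open. The bound $L_0$ comes from the degrees of
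large determinants and is surely far from optimal. The theorem says nothing
about operators whose degree grows with $L$, or which are conserved only at
one particle number. Finally, Ref.~\cite{wang} also anticipated a
metal-insulator transition at finite $U$ for $N\ge3$. Our results neither
prove nor exclude it.

\end{document}
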